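\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{oss}{{\bf Remark}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\uv}{\mathbf u}
\newcommand{\gv}{\mathbf g}
\newcommand{\fv}{\mathbf f}
\newcommand{\J}{\mathbf J}
\newcommand{\dd}{\mathfrak d}
\newcommand{\ee}{\mathfrak e}
\newcommand{\nn}{\mathfrak n}
\newcommand{\hn}{\hat{\mathfrak n}}
\newcommand{\ww}{\mathfrak w}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Av}{Av}

\begin{document}
\title{Hydrodynamic Limit and Clausius Inequality for Isothermal Elastodynamics
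with Heat Baths of Strength $N^\varepsilon$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Keywords:} hydrodynamic limits, anharmonic chain, p-system, shocks, weak noise,
entropy production, Clausius inequality.

{\bf AMS Mathematics Subject Classification:} 82C22, 60K35, 35L65

\begin{abstract}
A chain of $N$ anharmonic springs is pinned at one end, pulled at the other, and coupled to
conservative heat baths of strength $\sigma$. Fritz, and Marchesani and Olla, derived the
isothermal Euler equations from this dynamics in the shock regime when
$\sqrt N\ll\sigma\ll N$. We prove the same limit for $N^\varepsilon\le\sigma\ll N$, with
$\varepsilon>0$ arbitrary. The initial law is only required to have relative entropy of order $N$,
so the profiles may be large and unbounded. The limits are $L^2$-valued weak solutions that satisfy
the boundary conditions. For local equilibrium data they satisfy the Clausius inequality almost
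surely and at all times. We assume a mild regularity of the tails of the tension, which holds
whenever the stiffness of the springs increases with their elongation.
\end{abstract}

\section{Introduction}

Once shocks have formed, the main difficulty in deriving a hyperbolic system of conservation laws
from a particle dynamics is to exclude oscillations between the microscopic and the macroscopic
scale. We study this problem for the p-system
\begin{equation}\label{eq:p}
\partial_t r-\partial_x p=0,\qquad \partial_t p-\partial_x\tau(r)=0,\qquad
p(t,0)=0,\quad \tau(r(t,1))=\bar\tau(t).
\end{equation}
The microscopic model is a chain of $N$ anharmonic springs with a noise that conserves volume and
momentum. If the noise is $\sigma$ times as strong as the Hamiltonian motion, it produces a
macroscopic viscosity $\sigma/N$.

For smooth solutions, Euler limits of such chains follow from the relative entropy method with noise
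of fixed strength \cite{EO}. Beyond shocks, Fritz \cite{Fritz} obtained weak solutions on the line
by stochastic compensated compactness (see also \cite{FT}). Marchesani and Olla added the boundary
tension \cite{MO1}, and then proved the boundary conditions and a Clausius inequality, in mean and
integrated in time \cite{MO}. These results on the chain require $\sigma\gg\sqrt N$. They estimate
the Lax entropy production of block averages at one mesoscopic scale, and for weak noise the
thermal contribution to this estimate diverges.

This article improves the main theorem of \cite{MO} as follows.
\begin{itemize}
\item The hydrodynamic limit holds for $\sigma=N^\varepsilon$ in the whole range
$0<\varepsilon<1$, in place of $1/2<\varepsilon<1$, for the same initial laws.
\item The Clausius inequality holds almost surely and at every time.
\end{itemize}
The first point is the main result. We add one hypothesis on the tension, the second part of
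\eqref{eq:H}. We verify it, along with the convexity of $\tau$, for all potentials with increasing
$V''$, including the example of \cite{MO}. We do not reach bounded $\sigma$, and we do not prove
uniqueness of the limit.

The proof first replaces the chain by a solution of \eqref{eq:p} whose flux has two errors: one of
viscous size, and a thermal one that is uniformly small but present everywhere. The thermal error
may produce a large amount of entropy in absolute value. We show that it cannot sustain
oscillations much larger than itself. This uses the values of the primitive of a Riemann invariant
at its extrema, and is inspired by Dafermos' rigidity theorem for continuous solutions of scalar
laws \cite{Daf}. It carries a cubic bound on oscillations to the macroscopic scale in finitely many
steps. Large oscillations are controlled by an interaction functional of the kind used for scalar
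laws by Golse and Perthame \cite{GP}. It is built from half-plane entropies \cite{Sh,PT}. The
monotonicity of their speeds is known near the cut, and has been used for bounded solutions
(see \cite{Tal} and the references there); we need a global version. We also use commutator
estimates as in \cite{CET}, the relative entropy identity of Dafermos and DiPerna \cite{Daf79},
and soft thresholding \cite{Don}.

\section{The Model and the Main Theorem}

The configuration is $\uv_i=(r_i,p_i)\in\R^2$, $1\le i\le N$. The temperature is $1$; the general
case reduces to this one by scaling $r$, $p$ and $V$. As in \cite{MO}, the potential $V$ is smooth
and satisfies
\begin{equation}\label{eq:V}
0<c_1\le V''\le c_2,\qquad |V''(r)-V''_\pm|\le Ce^{-c_3|r|}\quad\text{for }\pm r\ge0,
\end{equation}
with $c_3>0$. Set
\[
G(\tau)=\log\int e^{\tau r-V(r)}dr,\qquad
\lambda_{\bar p,\tau}(dr,dp)=\frac{1}{\sqrt{2\pi}}e^{-(p-\bar p)^2/2-V(r)+\tau r-G(\tau)}dr\,dp.
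\]
The free energy $F$ is the Legendre transform of $G$, the tension is $\tau=F'$, and we write
$\kappa=\tau''$. We assume that
\begin{equation}\label{eq:H}
\kappa>0,\qquad \kappa(r')\le C_\theta\,\kappa(r)^{1-\theta}\quad
\text{for all }|r-r'|\le1\text{ and }\theta\in(0,1).
\end{equation}

\begin{prop}\label{prop:tau}
Under \eqref{eq:V}, $c_1\le\tau'\le c_2$, all derivatives of $\tau'$ are bounded, and $\kappa$
decays exponentially. If $V''$ is also nondecreasing and not constant, then \eqref{eq:H} holds.
\end{prop}

This is proved in Appendix \ref{app:tau}. It covers the mollifications of piecewise quadratic
potentials considered in \cite{MO1,MO}.

Let $\bar\tau\in C^1([0,T])$ and $\lambda^N_t=\lambda_{0,\bar\tau(t)}^{\otimes N}$. With the
conventions $p_0=0$, $V'(r_{N+1})=\bar\tau(t)$ and $\partial_{p_0}=\partial_{r_{N+1}}=0$, the
generator is
\begin{equation}\label{eq:gen}
N\sum_{i=1}^N\Big[(p_i-p_{i-1})\partial_{r_i}+(V'(r_{i+1})-V'(r_i))\partial_{p_i}\Big]
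-N\sigma\Big[\sum_{i=0}^{N-1}D_i^*D_i+\sum_{i=1}^N\tilde D_i^*\tilde D_i\Big].
\end{equation}
Here $D_i=\partial_{p_{i+1}}-\partial_{p_i}$, $\tilde D_i=\partial_{r_{i+1}}-\partial_{r_i}$, and
adjoints are taken in $L^2(\lambda_t^N)$. Let $f^N_t\lambda_t^N$ be the law at time $t$, and
$H_N(t)=\int f_t^N\log f_t^N\,d\lambda_t^N$.

\begin{defn}
A weakly continuous path $(r,p):[0,T]\to L^2(0,1)^2$ is a weak solution of \eqref{eq:p} if
\begin{align}
&\int_0^1(\varphi r)(0,x)dx+\int_0^T\!\!\int_0^1(r\partial_t\varphi-p\partial_x\varphi)dx\,dt=0,
\label{eq:w1}\\
&\int_0^1(\psi p)(0,x)dx+\int_0^T\!\!\int_0^1(p\partial_t\psi-\tau(r)\partial_x\psi)dx\,dt
+\int_0^T\psi(t,1)\bar\tau(t)dt=0\label{eq:w2}
\end{align}
for all $C^2$ functions $\varphi,\psi$ vanishing at $t=T$, with $\varphi(t,1)=\psi(t,0)=0$.
\end{defn}

For such a path let $\mathcal L(t)=\int_0^1r\,dx$. The total free energy and the work are
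\[
\mathcal F(t)=\int_0^1\Big(\frac{p^2}2+F(r)\Big)dx,\qquad
W(t)=\bar\tau(t)\mathcal L(t)-\bar\tau(0)\mathcal L(0)-\int_0^t\bar\tau'\mathcal L\,dt'.
\]
Let $\mathfrak Q_N$ be the law of $t\mapsto N^{-1}\sum_i\uv_i(t)\delta_{i/N}$ in
$C([0,T];H^{-3}(0,1)^2)$.

\begin{theorem}[Main theorem]\label{thm:main}
Assume \eqref{eq:V}, \eqref{eq:H}, $H_N(0)\le CN$, and, for some $\varepsilon>0$,
\[
\sigma\ge N^\varepsilon,\qquad \sigma/N\to0 .
\]
Then $(\mathfrak Q_N)$ is tight, and every limit point $\mathfrak Q$ is concentrated on weak
solutions of \eqref{eq:p} in $L^\infty(0,T;L^2(0,1)^2)$.

If the initial law is $\bigotimes_i\lambda_{p^0(i/N),\tau(r^0(i/N))}$ with $r^0,p^0$ continuous,
then, $\mathfrak Q$-almost surely, the path starts from $(r^0,p^0)$ and
\begin{equation}\label{eq:clausius}
\mathcal F(t)-\mathcal F(0)\le W(t)\qquad\text{for all }t\in[0,T].
\end{equation}
\end{theorem}

\section{Bounds from Relative Entropy and Dirichlet Forms}

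Let $\cD(t)=\sum_i\E[(D_i\log f^N_t)^2+(\tilde D_i\log f_t^N)^2]$, and let $\cD_\Lambda$ be the
same sum over the bonds of an interval $\Lambda$. Then
\[
\frac{dH_N}{dt}=-N\sigma\cD-\bar\tau'\,\E\sum_i(r_i-G'(\bar\tau)).
\]
The entropy inequality bounds the last term, and the mean energy, by $C(H_N+N)$. By Gronwall's
lemma, as in \cite[Section 3]{MO} and for any $\sigma$,
\begin{equation}\label{eq:apriori}
\sup_{t\le T}\E\sum_i|\uv_i(t)|^2\le CN,\qquad \sigma\int_0^T\cD(t)dt\le C .
\end{equation}

\section{The Hydrodynamic Limit}

\subsection{Microscopic solutions}\label{sec:micro}

Apply It\^o's formula to $N^{-1}\sum\varphi(t,i/N)r_i$ and $N^{-1}\sum\psi(t,i/N)p_i$, and sum by
parts as in \cite[Section 4.1]{MO}. This gives the discrete forms of
\eqref{eq:w1}--\eqref{eq:w2}, with $V'(r_i)$ in place of $\tau(r)$. The errors are a martingale of
variance $O(\sigma/N^2)$ and a term bounded by
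\[
\frac{C\sigma}N\int_0^T\Big(1+|\uv_1|+|\uv_N|+\frac1N\sum_i|\uv_i|\Big)dt .
\]
Each $\partial_{r_i}$ and $\partial_{p_i}$ is, up to sign, a sum of at most $N$ of the operators
$\tilde D_j$ or $D_j$. Integration by parts therefore gives $\E|\uv_i|^2\le C(1+N\cD)$, and the
errors are $O(\sqrt{\sigma/N})$ in mean. The same formula for interior test functions, with
\eqref{eq:apriori}, gives tightness. It remains to replace $V'(r_i)$ by the tension of a
macroscopic average of the stretch.

\subsection{Mesoscopic solutions}

In the rest of this section, and in Appendix \ref{app:micro}, space and time are microscopic:
$0\le x\le N$ and $0\le t\le NT$. Fix a compact interval $\cI\subset(0,1)$, and put
\[
k=N^{\varepsilon/4},\qquad a_0=k^{-1/8},\qquad \J(r,p)=(-p,-\tau(r)).
\]
Let $\iota_k$ be a smooth probability density on $[-1,1]$, rescaled to $[-k,k]$. In Appendix
\ref{app:micro} we define a smooth field $\hat\uv(t,x)$, supported in $[0,N]$ and satisfying
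$\E\int|\hat\uv|^2dx\le CN$. Near $N\cI$ it equals $\sum_i\iota_k(x-i)\uv_i(t)$ up to $O(N^{-10})$
in mean square. We also prove there the following proposition.

\begin{prop}\label{prop:meso}
The one-block estimate
\begin{equation}\label{eq:one}
\E\int_0^{NT}\!\!\int_{N\cI}\Big|\sum_i\iota_k(x-i)V'(r_i)-\tau(\hat r)\Big|dx\,dt=o(N^2)
\end{equation}
holds. Moreover, there is a random field $U=(r,p)$, absolutely continuous in time, such that
$U(t,\cdot)$ has the law of $\hat\uv(t,\cdot)$ for each $t$, and
\begin{equation}\label{eq:meso}
\partial_tU+\partial_x\J(U)=\partial_x\big[(0,g)+\fv\big],\qquad |g|\le a_0^2\,\kappa(r).
\end{equation}
For $|y|\le N/\log N$,
\begin{equation}\label{eq:budget}
\E\int_0^{NT}\!\!\int_{N\cI}\Big[\frac{|\fv|^2}\sigma
+\sigma\frac{(|U(t,x+y)-U(t,x)|-a_0)_+^2}{y^2+k^2}\Big]dx\,dt\le CN .
\end{equation}
The random variable $\sup(|U|+|\partial_xU|)^2+\int\sup_x|\fv|^2dt$ has mean at most $N^C$.
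\end{prop}

Our goal is the following statement. It involves only one-time marginals, so it also holds for
$\hat\uv$.

\begin{theorem}[Two-block estimate]\label{thm:two}
For every compact interval $\cI'$ in the interior of $\cI$,
\[
\lim_{\theta\to0}\limsup_{N\to\infty}\frac1{\theta N^3}\,
\E\int_0^{NT}\!\!\int_{N\cI'}\int_{|y|\le\theta N}|U(t,x+y)-U(t,x)|\,dy\,dx\,dt=0 .
\]
\end{theorem}

\paragraph{Conventions.}
We discard an event of probability $o(1)$, outside which the last random variable in Proposition
\ref{prop:meso} is polynomially bounded. Terms that are $O(N^{-B})$ for every $B$ are called
negligible and are omitted from inequalities. We write $\lesssim$ for an inequality up to a
constant factor, and $\lessapprox$ for one up to a factor $N^{o(1)}$.

By \eqref{eq:H} and interpolation, $|\kappa^{(j)}|\le C_{j,\theta}\kappa^{1-\theta}$. Thus
$|\kappa^{(j)}|\lessapprox\kappa$. Also $\kappa^\theta$ is Lipschitz, so $\kappa(r')\le2\kappa(r)$
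when $|r-r'|$ is at most a negative power of $N$. By exponential decay,
$\int_I\kappa\lessapprox\max_I\kappa$ for every interval $I$.

Let $\varpi(x)=\varpi_0(x/N)$, where $\varpi_0$ is the standard bump function of an interval that
lies in the interior of $\cI$ and contains $\cI'$ in its interior. All its positive powers are
Lipschitz, so $\varpi(x')\le2\varpi(x)$ when $|x-x'|/N$ is at most a negative power of $N$. Put
\[
\|\phi\|=\frac1N\,\E\int_0^{NT}\!\!\int\varpi\,|\phi|\,dx\,dt .
\]
We use the parameters
\[
a_*=a_0^{1/2},\qquad A=a_0^{1/4},\qquad h=A^{\vartheta},\qquad R=h^{-\vartheta},\qquad
L_*\in[Nh,2Nh)\cap 2^{\mathbb N}k .
\]
Exponents written $O(1)$ are numerical and independent of $\vartheta$. We fix $\vartheta>0$ so
small that all products $\sqrt A\,h^{-O(1)}$ and $hR^{O(1)}$ below are negative powers of $N$.
Finally, $\chi$ is a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

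\subsection{Local oscillations}

Let $c=\sqrt{\tau'}$. The Riemann invariants are $w=p+\int_0^rc$ and $z=p-\int_0^rc$. Put $s=w-z$
and $\gamma(s)=\kappa(r)/(8c^3)$. The reflection $(x,p)\mapsto(-x,-p)$ exchanges $w$ and $-z$, so
each estimate for $w$ has a counterpart for $z$.

For two states let $\delta=\max(|w-w'|,|z-z'|)\asymp|U-U'|$. Let $\hat\gamma$ be the maximum of
$\gamma$ on the interval between $s$ and $s'$; if $|s-s'|\le\delta/4$, we first enlarge this
interval by $\delta/4$ on both sides. Set
\[
\dd^\circ=\delta\hat\gamma,\qquad \dd=\dd^\circ1_{\delta>h}.
\]
We write $\delta(y,y')$, $\dd(y,y')$ when the states are $U(y),U(y')$.

Let $\pi_l(y)=e^{-|y|/l}/(2l)$. At a point $(t,x)$, let $\langle\cdot\rangle_l$ be the average over
independent $y,y'$ with density $\pi_l(x-\cdot)$. Define
\begin{gather*}
m_l=\langle(\delta\wedge2h)^2\rangle_l^{1/2},\qquad o_l=\langle\delta1_{\delta>2h}\rangle_l,
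\qquad M_l=m_l+o_l,\\
\kappa_l=\langle\kappa(r)\rangle_l,\qquad \nn_l=\langle\dd\rangle_l,\qquad \hn_l=\nn_l/h,\qquad
f_l=\langle|\fv|\rangle_l .
\end{gather*}
Each of these has logarithmic $x$-derivative $O(1/l)$. Its value at a scale $l'\le l$ is at most
$(l/l')^2$ times its value at scale $l$. By \eqref{eq:budget} and the maximal inequality, for
$k\le l\le L_*$,
\begin{equation}\label{eq:visc}
\big\|\sigma l^{-2}(M_l-Ca_0)_+^2\big\|+\big\|\sigma^{-1}\sup_{k\le l\le L_*}f_l^2\big\|\lesssim1 .
\end{equation}
We have the elementary bounds
\begin{equation}\label{eq:elem}
\begin{gathered}
\kappa(r(y))\le2\kappa(r(y'))+Ch^{-1}\dd(y,y'),\qquad \kappa_lo_l\lesssim\nn_l,\\
\langle\kappa(r)\delta^j1_{\delta\le h}\rangle_l\lesssim\kappa_lm_l^j+\nn_l\quad(j=1,2).
\end{gathered}
\end{equation}
The first is immediate, and the third follows by averaging it. For the second, note that if
$\delta(y',y'')>2h$, then every $y$ is at $\delta$-distance at least $\delta(y',y'')/2>h$ from
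$y'$ or from $y''$.

Let $\Phi_l$ be the kernel of $e^{l^2\partial_x^2}$, and $U_l=(r_l,p_l)=\Phi_l*U$. Then
\begin{equation}\label{eq:Ul}
\partial_tU_l+\partial_x\J(U_l)=\partial_x\gv_l,\quad \gv_l=(0,e_l)+\Phi_l*\fv,\quad
e_l=\Phi_l*\tau(r)-\tau(r_l)+\Phi_l*g .
\end{equation}
Clearly $l^j|\partial_x^jU_l|\lesssim M_l$ for $j\ge1$, and $|e_l|\lesssim M_l+a_0^2$. By convexity
of $\tau$,
\begin{equation}\label{eq:esign}
e_l\ge-Ca_0^2\kappa_l .
\end{equation}
Let $\kappa_l^*(x)$ be the maximum of $\kappa$ between $r(x)$ and $r_l(x)$.

\begin{lem}\label{lem:comm}
Pointwise,
\begin{equation}\label{eq:comm}
\kappa(r_l)\,l|\partial_xU_l|\lesssim\kappa_lm_l+\hn_l,\qquad
|e_l|+l|\partial_xe_l|\lesssim\kappa_l(m_l^2+a_0^2)+\hn_l .
\end{equation}
On average over $[x-l,x+l]$, the second bound also holds for $l^2|\partial_x^2e_l|$, and
\begin{equation}\label{eq:comm2}
\kappa^*_l\,l|\partial_xU_l|\,(|r-r_l|\wedge1)^{j}\lessapprox\kappa_lm_l^{1+j}+\nn_l,\qquad j=0,1 .
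\end{equation}
\end{lem}

\begin{proof}
Let $\mathsf P$ be a probability measure on states with mean $\bar U$. For any state $U_0$, and any
$r_*$ between $r_0$ and $\bar r$, we claim that
\begin{equation}\label{eq:mean}
\kappa(r_*)\,\mathsf P|U-\bar U|\lesssim\mathsf P\,\dd^\circ(U_0,\cdot)+\mathsf P^{\otimes2}\dd^\circ .
\end{equation}
Write $\mathsf m_r=\mathsf P|r-\bar r|$ and $\mathsf m_p=\mathsf P|p-\bar p|$. Half of
$\mathsf m_r$ comes from the side of $\bar r$ opposite to $r_0$. Thus the first term on the right
bounds $\kappa(r_*)\mathsf m_r$, and we may assume $\mathsf m_p>B^2\mathsf m_r$ with $B$ large.
If $|r_*-\bar r|>\mathsf m_p/B$, half of the mass has $|r-\bar r|\le|r_*-\bar r|/2$, and the first
term suffices again. Otherwise, the pairs with $|p-p'|\ge C(|r-r_*|+|r'-r_*|)$ contribute at least
$\mathsf m_p/2$ to $\mathsf P^{\otimes2}|p-p'|$, and they have $\hat\gamma\gtrsim\kappa(r_*)$.
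This proves \eqref{eq:mean}.

Apply it to the Gaussian average, using $l^j|\Phi_l^{(j)}|\lessapprox\Phi_l$. Taking $r_*=r_l$ and
averaging $U_0$ gives $\kappa(r_l)l|\partial_xU_l|\lessapprox\kappa_lm_l+\nn_l$.

Next take $U_0=U(y)$. Let $m(y),o(y),\nn(y)$ be the averages, in $y'$ only, of $\delta\wedge2h$,
$\delta1_{\delta>2h}$ and $\dd$. By \eqref{eq:elem}, at the point $y$,
\[
\kappa_l^*\,l|\partial_xU_l|\lessapprox\kappa_l(m(y)+m_l)+\nn(y)+\nn_l,\qquad
|r-r_l|\lesssim m(y)+o(y).
\]
Averaging in $y$ gives \eqref{eq:comm2}.

The term $\Phi_l*g$ obeys the claimed bounds. Put
$\tau(r|r')=\tau(r)-\tau(r')-\tau'(r')(r-r')\ge0$ and $\bar e=\Phi_l*\tau(r)-\tau(r_l)$. Then
\[
\bar e=\int\Phi_l\,\tau(r|r_l)\le\iint\Phi_l\Phi_l\,\tau(r|r')\lessapprox\kappa_lm_l^2+\nn_l,
\]
\[
\partial_x\bar e=\int\Phi_l'\,\tau(r|r_l),\qquad
\partial_x^2\bar e=\int\Phi_l''\,\tau(r|r_l)-\kappa(r_l)(\partial_xr_l)^2 .
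\]
The last term has a sign, so we bound its local average by testing the last identity against a
bump function at scale $l$.

We have proved the lemma with an extra factor $N^{o(1)}$, and with $\nn_l$ in place of $\hn_l$.
If $o_l\ge h$, then $\kappa_lm_l\lesssim\nn_l$, and this is enough. If $o_l<h$, then half of the
$\pi_l$-mass has $|U-U_l|\lesssim h$. Hence $\kappa(r_l)\lesssim\kappa_l$, and
\[
\tau(r(y)|r_l)\lesssim\kappa_l(|r(y)-r_l|\wedge h)^2+N^{o(1)}\nn(y),\qquad
|r(y)-r_l|\wedge h\lesssim m(y)+M_l .
\]
Now use $l^j|\Phi_l^{(j)}|\lesssim\pi_l$ and $\kappa_lo_l\lesssim\nn_l$.
\end{proof}

With $\ww(u)=\min(u,\sqrt{Au})$, we measure small and large oscillations by
\[
X(l,a)=\big\|l^{-1}\kappa_lm_l^2\,\ww(m_l)1_{m_l\ge a}\big\|,\quad
\cX=\sup_{k\le l\le L_*}X(l,a_*),\quad \cN=\sup_{k\le l\le10L_*}\|l^{-1}\nn_l\| .
\]
The next two subsections prove the following estimates.

\begin{prop}\label{prop:small}
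$\cX\lesssim\cR$, where $\cR=1+\sqrt A\,h^{-O(1)}\cN$.
\end{prop}

\begin{prop}\label{prop:large}
$\cN\lesssim h^{-O(1)}(1+\cX+a_*\cN)$.
\end{prop}

Both quantities are finite. By the choice of $\vartheta$, the two propositions give
\begin{equation}\label{eq:closed}
\cX\lesssim1,\qquad \cN\lesssim h^{-O(1)} .
\end{equation}

\subsection{Small oscillations}

Fix $\ell\in[Rk,L_*]$ and $L=\ell/R$. In this subsection $r,w,z,c,e$ and $\gv=(g^r,g^p)$ refer to
$U_L$. For a level $\xi\in\R$ put
\[
\omega=w-\xi,\qquad\rho=c^{-1/2},\qquad \nu=-d\rho/dr\asymp\kappa(r),\qquad
\mathsf v=-c+\nu\omega/\rho .
\]
From \eqref{eq:Ul} we get $w_t-cw_x=g^p_x+cg^r_x$, and
\begin{equation}\label{eq:lag}
\begin{aligned}
\rho_t+(\rho\mathsf v)_x&=S^0:=\nu_x\omega-\nu g^r_x,\\
(\rho\omega)_t+\big(\rho\omega\mathsf v-\tfrac12\nu\omega^2\big)_x
&=S^1:=\tfrac12\nu_x\omega^2-\nu\omega g^r_x+\rho(g^p_x+cg^r_x).
\end{aligned}
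\end{equation}

For $I=[x_-,x_+]$ let $\bar w$ be the $\rho$-weighted mean of $w$ on $I$. Set $x_e=x_+$ if
$\xi>\bar w$, and $x_e=x_-$ otherwise. Thus $x_e$ is the endpoint at which the primitive of
$\rho\omega$ is lower. The depth of this primitive is
\[
d_\xi=\max_{y\in I}\int_y^{x_e}\rho\omega\,dx .
\]
It is a Lipschitz function of the field, the endpoints and $\xi$. If $d_\xi>0$, a maximizer
$y_\xi$ is interior, so $\omega(y_\xi)=0$. If the endpoints move with velocity $\mathsf v$, then
almost everywhere on $\{d_\xi>0\}$
\begin{equation}\label{eq:depth}
\dot d_\xi=\tfrac12(\nu\omega^2)(x_e)+\int_{y_\xi}^{x_e}S^1dx .
\end{equation}

Let $\phi(0)=0$ and $\phi'(u)=1_{u>a}\min(1,\sqrt{A/u})$. Define
\[
\Psi=\frac1\ell\iiint_{x_-<x_+}\Theta\,\phi(d_\xi/\ell)\,\rho(x_-)\rho(x_+)\,dx_-dx_+d\xi,\qquad
\Theta=\varpi(x_-)\,\chi\Big(\frac{\int_I\rho}{C\ell}\Big)\chi(\osc_Iw),
\]
where $C\ge\sup\rho$. The associated dissipation is
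\[
\frac1{N\ell^2}\,\E\int dt\iiint\Theta\,\phi'(d_\xi/\ell)\,(\nu\omega^2)(x_e)\,dx_-dx_+d\xi .
\]
The same construction applies to the primitive of $-\rho\omega$, and to the invariant $z$. Let
$\Delta(\ell,a)$ be the sum of the four dissipations.

Call a point $x$ \emph{regular} if $o_\ell<hm_\ell$ there. At other points
$\kappa_\ell M_\ell\lesssim\hn_\ell$, by \eqref{eq:elem}. At a regular point $M_\ell\le2m_\ell$.
Moreover, splitting $\delta$ at $2h$ and using Jensen's inequality, we find a constant $U_*$ with
\begin{equation}\label{eq:L2}
\Big(\frac1\ell\int_{|y-x|\le C\ell}|U_L-U_*|^2dy\Big)^{1/2}\lesssim m_\ell+Ro_\ell\lesssim m_\ell .
\end{equation}

\begin{lem}\label{lem:upper}
For $a_0^{7/8}\le a\le a_*$ and every fixed $K\ge1$,
\[
\Delta(\ell,a)\le C(K^{-2}+o(1))\,X(\ell,a/C)+C\,X(L,a/CK)+C\cR,
\]
where $C$ does not depend on $K$.
\end{lem}

\begin{proof}
We treat $\Psi$. For the primitive of $-\rho\omega$, the whole right side of \eqref{eq:depth}
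changes sign and the argument is the same. Since $|\Psi|\lesssim N$, the time boundary terms
contribute $O(1)$. So does the derivative of $\varpi$.

Group the intervals with $x_-\in[x,x+\ell]$, and let $\Av$ be the average over their endpoints.
Cut $[x,x+C\ell]$ into cells $Q$ of length $L$. We bound the errors for each group; an error of
size $\mathsf E(x)$ contributes $\|\ell^{-1}\mathsf E\|$.

For every constant $w_*$ we have $d_\xi\le\int_I\rho|w-w_*|$. Hence only points with
$M_\ell\gtrsim a$ matter. Put $\Omega=\min(1,R^3M_\ell)$. On the support of the integrand,
$|\omega|\le\osc_Iw\lesssim\Omega$. On either side of $\bar w$, the depth is monotone in $\xi$ with
slope $\asymp|x_e-y_\xi|$. Therefore
\begin{equation}\label{eq:F1}
\int\phi'\,\frac{|x_e-y_\xi|}\ell\,d\xi\lesssim\ww(\Omega)\le\sqrt A,\qquad
\int\phi\,d\xi\lesssim\Omega\,\ww(\Omega).
\end{equation}

\emph{Lower order terms.} Consider $S^0$, which acts on $\rho(x_\pm)$ and $\int_I\rho$, and the
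first two terms of $S^1$. By \eqref{eq:comm} and \eqref{eq:F1}, they give at most
\begin{equation}\label{eq:lower}
R^{O(1)}\ww(\Omega)\big[\Omega^2(\kappa_\ell m_\ell+\hn_\ell)+\Omega f_\ell\big].
\end{equation}
The derivative of $\chi(\osc_Iw)$ is present only if $\Omega\gtrsim1$. Then $x$ is not regular, and
this derivative gives at most $R^{O(1)}\sqrt A(\hn_\ell+\Omega f_\ell)$. By \eqref{eq:visc}, all
these errors contribute $O(\cR)+hR^{O(1)}X(\ell,a/C)$.

\emph{The term $\fv$ in $\rho(g_x^p+cg_x^r)$.} Integrate by parts in \eqref{eq:depth}. The bulk
term is at most $R^{O(1)}\sqrt A\,M_\ell f_\ell$. The levels with $y_\xi\in Q$ lie in $w(Q)$, so
they have measure $O(M_L(Q))$. The boundary terms are thus at most
\[
C\Av\sum_QM_L(Q)\big[f_L(Q)+f_L(x_-)+f_L(x_+)\big].
\]
They contribute $O(1)$ by Cauchy--Schwarz and \eqref{eq:visc}, because
$a_0/L\le a/\ell\lesssim M_\ell/\ell$.

\emph{The term $\rho e_x$.} At a point that is not regular, \eqref{eq:comm} and \eqref{eq:F1} bound
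it by $R^{O(1)}\sqrt A\,\hn_\ell$. At a regular point, integrate by parts. The bulk term is at most
$R^{O(1)}\ww(\Omega)\Omega(\kappa_\ell m_\ell^2+\hn_\ell)$, and is handled like \eqref{eq:lower}.
By \eqref{eq:esign} and \eqref{eq:comm}, the boundary term satisfies
\begin{equation}\label{eq:bdry}
(\rho e)(x_e)-(\rho e)(y_\xi)\ge-C\frac{a^2}{K^2}\sup_I\kappa_L
-C\big(\kappa_Lm_L^21_{m_L\ge a/K}+\hn_L\big)(y_\xi).
\end{equation}

Consider the first term of \eqref{eq:bdry}. A level with $d_\xi>0$ lies between the weighted means
of $w$ on $[x_-,y_\xi]$ and on $[y_\xi,x_+]$. So $\int\phi'd\xi$ is bounded by the sum of the local
maximal functions of $|w-w_*|$ at $x_-$ and $x_+$. By \eqref{eq:L2},
$\Av\int\phi'd\xi\lesssim m_\ell$. By \eqref{eq:elem},
$\sup_I\kappa_L\lesssim\kappa_\ell+R\hn_\ell$. Since $a^2\lesssim m_\ell\ww(m_\ell)$, this term
contributes $CK^{-2}X(\ell,a/C)+C\cR$.

For the second term, note that $M_L\le1$ on the cells. We claim that
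\begin{equation}\label{eq:F2}
\Av\int\phi'\,1_{y_\xi\in Q}\,d\xi\lesssim\ww(M_L(Q)).
\end{equation}
The bound $CM_L(Q)$ is already known. On a set of levels of measure $\mathsf m$ where
$|x_e-y_\xi|\ge u\ell$, the slope bound gives $\int\phi'd\xi\lesssim\sqrt{A\mathsf m/u}$. If
$\operatorname{dist}(x_e,Q)=u\ell\ge L$, we use this directly, and $u^{-1/2}$ has bounded average.
Otherwise we split the values of $|x_e-y_\xi|\asymp u\ell$ into $O(\log N)$ dyadic classes, each
with $\mathsf m\lesssim uRM_L(Q)$. This gives $C\sqrt{ARM_L(Q)}\log N$, on a proportion $O(1/R)$ of
the endpoints. The claim follows.

Finally, $\kappa_Lo_L\lesssim\nn_L$ gives
$\ww(M_L)\kappa_Lm_L^2\lesssim\ww(m_L)\kappa_Lm_L^2+\sqrt A\,\nn_L$. By \eqref{eq:F2}, the second
term of \eqref{eq:bdry} contributes $CX(L,a/CK)+C\cR$.
\end{proof}

\begin{lem}\label{lem:lower}
There are constants $C,C_0$ such that, for each fixed small $\theta\in1/\mathbb N$ and all $a>0$,
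\[
X(\ell,C_0a)\le C\theta\,[X(\theta\ell,a)+X(\ell,a)]+C_\theta\,[\Delta(\ell,\theta a/8)+\cR].
\]
\end{lem}

\begin{proof}
Let $I=[x,x+\ell]$, and let $\mathsf d\ell$ be the larger of
$\max_{y\in I}|\int_x^y\rho(w-\bar w)|$ and the same quantity for $z$. Call a regular point $x$
\emph{dissipative} if $\mathsf d\ge\max(\theta a,\theta^2m_\ell)$.

Let $x$ be dissipative. By symmetry, suppose that
$\min_y\int_x^y\rho(w-\bar w)=-\mathsf d\ell$. Take $|\xi-\bar w|\le\mathsf d/C$ and put
$H(y)=\int_x^y\rho\omega$. Then $\min H\le-0.9\,\mathsf d\ell$. By \eqref{eq:L2}, we have
$|H|\le\mathsf d\ell/10$ at $x+\ell$ and on $[x,x+\theta^4\ell/C]$. Choose $x_-$ in the latter
interval. Choose $x_+$ to the right of the minimum, with
$H(x_+)-\min H\in[\mathsf d\ell/4,\mathsf d\ell/2]$. For these endpoints $x_e=x_+$ and
$\phi'\gtrsim\ww(\mathsf d)/\mathsf d$. By Cauchy--Schwarz,
$\int\omega^2dx_+\gtrsim\mathsf d^2\ell$.

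On $I$, the field $U_L$ is within $O(h+Ro_\ell)=O(h)$ of $U(y')$ for half of the $\pi_\ell$-mass.
Thus the cutoffs equal $1$, and $\kappa_\ell\lesssim\nu+\hn_\ell$ by \eqref{eq:elem}. It follows
that
\begin{equation}\label{eq:diss}
\big\|\ell^{-1}\kappa_\ell m_\ell^2\ww(m_\ell)1_{\mathcal B}\big\|
\le C_\theta[\Delta(\ell,\theta a/8)+\cR],
\end{equation}
where $\mathcal B$ is the set of points that are dissipative or not regular.

Let $\mathsf o(x)^2$ be the mean of $(\delta\wedge2h)^2$ over $I\times I$. Chaining along
overlapping intervals gives $m_\ell^2\lesssim\pi_{2\ell}*\mathsf o^2$. Divide $I$ into $1/\theta$
equal intervals. The weighted means of $w,z$ on each of them are within $C\mathsf d/\theta$ of
$\bar w,\bar z$. The triangle inequality gives
\[
\mathsf o^2\lesssim\ell^{-1}\int_IM_{\theta\ell}^2+(\mathsf d/\theta)^2 .
\]
At regular points $o_{\theta\ell}\lesssim\theta^{-2}hm_\ell\le\theta m_\ell$ on $I$. Hence,
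everywhere,
\[
m_\ell^2\lesssim a^2+\pi_{2\ell}*\big(m_{\theta\ell}^2+\theta^2m_\ell^2+m_\ell^21_{\mathcal B}\big).
\]

Suppose $m_\ell(x)\ge C_0a$ with $C_0$ large. Then we may drop $a^2$, and also all values of the
three functions on the right that are below $m_\ell(x)^2/C_0^2$. Multiply by
$\kappa_\ell(x)\ww(m_\ell(x))$ and use the monotonicity of $\ww$. The first inequality in
\eqref{eq:elem} moves the weight $\kappa_\ell(x)$ to the point and scale of each term, at a total
cost $O(\cR)$. Taking norms and using \eqref{eq:diss} proves the lemma. The factor $\theta$ in
front of $X(\theta\ell,a)$ comes from $\ell^{-1}=\theta(\theta\ell)^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:small}]
Choose a constant $P$ with $(a_0^{3/4}/a_*)^P\le1/N$, and put
\[
\Lambda(\ell)=\sup\{(a/a_*)^PX(l,a):\ k\le l\le\ell,\ 0<a\le a_*\}.
\]
Since $X\lesssim N$, the values $a\le a_0^{3/4}$ contribute $O(1)$. For larger $a$ and $l\le Rk$,
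\eqref{eq:visc} gives $X(l,a)\lesssim l/\sigma\le1$. In the remaining range, the two lemmas give
\[
\Lambda(\ell)\le\big[2C\theta C_0^P+C_{\theta,P}(K^{-2}+o(1))\big]\Lambda(\ell)
+C_{\theta,K,P}[\Lambda(\ell/R)+\cR].
\]
Choose $\theta$, and then $K$, so that the first bracket is at most $1/2$. We get
$\Lambda(\ell)\lesssim\Lambda(\ell/R)+\cR$. Since $R$ is a positive power of $N$, a bounded number
of iterations reaches $L_*$.
\end{proof}

\subsection{Large oscillations}

Write a Lax entropy pair as $\eta=(\alpha+\beta)/\sqrt c$, $q=\sqrt c\,(\beta-\alpha)$. The
equations $q_p=-\eta_r$ and $q_r=-c^2\eta_p$ become
\begin{equation}\label{eq:dirac}
\partial_w\beta=\gamma\alpha,\qquad \partial_z\alpha=-\gamma\beta .
\end{equation}
A subscript $\xi$ denotes translation by $\xi$ in $p$. The next lemma is proved in Appendix
\ref{app:ent}.

\begin{lem}\label{lem:ent}
For $0<h'\le\min(1,b/2)$ there are smooth entropy pairs $(\eta^i,q^i)$, $i\in\{-,0,+\}$, with
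bounded derivatives and the following properties, uniformly in $h'$ and $b$.
\begin{itemize}
\item[(a)] The pairs are bounded, $\eta^0\gtrsim1$ and $\eta^\pm\ge0$. The pair
$(\eta^\pm,q^\pm)$ vanishes for $\pm w\le3b$, and $\eta^\pm\gtrsim1$ for $\pm w\ge7b$.
\item[(b)] Each component $\zeta\in\{\alpha^i,\beta^i\}$ satisfies
$\int|\zeta_p|dp\lesssim1$ and $\int|\zeta_{pp}|dp\lesssim1/b$.
\item[(c)] For $i\in\{0,+\}$ and $\Xi=[w_-+3b,w-3b]$, at the state $(w,z)$,
\[
\sup_\Xi|\beta^i_\xi|+\int_\Xi|\partial_p\beta_\xi^i|\,d\xi\lesssim\int_{w_-+b}^w\gamma(v-z)\,dv .
\]
\item[(d)] The function $\Gamma^+=q^0\eta^+-q^+\eta^0$ is nonnegative. For $v\le w-3h'$,
\[
\int_{v-5b}^{v-4b}\Gamma^+_\xi(w,z)\,d\xi\gtrsim h'^2\min_{[v-h',v]}\gamma(\cdot-z).
\]
\end{itemize}
The mirror images of (c) and (d) hold for $i\in\{0,-\}$ and $\Gamma^-=q^-\eta^0-q^0\eta^-$.
\end{lem}

We shall use the following identity twice. Suppose that $\partial_tn^i+\partial_xj^i=\mu^i$ for
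$i\in\{-,0,+\}$, with $n^i$ bounded and $n^0\gtrsim1$. Put
\begin{gather*}
Y=\int_x^yn^0,\qquad \tilde\Gamma^+=j^0n^+-j^+n^0,\qquad\tilde\Gamma^-=j^-n^0-j^0n^-,\\
\Upsilon=\frac1\ell\iint\varpi(x)n^-(x)n^+(y)\operatorname{sgn}(Y)(1-|Y|/\ell)_+\,dx\,dy .
\end{gather*}
Differentiating and integrating by parts,
\begin{equation}\label{eq:inter}
\begin{split}
\frac1{\ell^2}\iint_{|Y|<\ell}\varpi(x)\big[n^-(x)\tilde\Gamma^+(y)+n^+(y)\tilde\Gamma^-(x)\big]
=\frac{d\Upsilon}{dt}+\frac2\ell\int\varpi\,(n^+j^--n^-j^+)\\
+\,O\Big(\frac1\ell\iint_{|x-y|\le C\ell}\varpi(x)\sum_i(|\mu^i(x)|+|\mu^i(y)|)
+|\varpi'(x)j^-(x)n^+(y)|\Big).
\end{split}
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:large}]
\emph{Step 1: removing the small details.} Put
\[
f^\sharp=f_k+\frac\sigma k\int\pi_k(y)\big(|U(x+y)-U(x)|-a_0\big)_+dy .
\]
By \eqref{eq:budget}, $\|\sigma^{-1}(f^\sharp)^2\|\lesssim1$. Taylor expansion at $r(x)$ gives
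$|\gv_k|\lesssim a_0^2\kappa(r)+f^\sharp$. Outside $E=\{f^\sharp>1\}$ we have
$|U-U_k|\lesssim a_0$.

Let $\mathsf t(u)=\operatorname{sgn}(u)(|u|-C_1a_*)_+$, with $C_1$ large. Define a field $\tilde U$
through its Riemann invariants:
\[
\tilde w=w(U_{L_*})+\sum_{l=k,2k,\dots,L_*/2}\mathsf t\big(w(U_l)-w(U_{2l})\big),
\]
and likewise $\tilde z$. Then $|\tilde U-U_k|\lessapprox a_*$. A derivative of $\tilde w$ is a
combination, with bounded coefficients, of the same derivatives of the $w(U_l)$. A scale $l<L_*$
occurs only where $M_l\gtrsim C_1a_*$. Writing $\sum'$ for the sum over the scales that occur,
\[
|\tilde U_x|\lesssim{\sum}'|\partial_xU_l|,\qquad
|\tilde U_t+\J(\tilde U)_x|\lesssim{\sum}'\big(|c(r_l)-c(\tilde r)||\partial_xU_l|+|\partial_x\gv_l|\big).
\]
Here $|c(r_l)-c(\tilde r)|\lessapprox\kappa_l^*(|r-r_l|\wedge1+a_*)+f^\sharp$.

For an entropy pair set
\[
n=\eta(\tilde U)+\eta'(\tilde U)(U_k-\tilde U),\qquad
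j=q(\tilde U)+\eta'(\tilde U)\big(\J(U_k)-\J(\tilde U)-\gv_k\big).
\]
Let $\mathbf r=\J(U_k)-\J(\tilde U)-\J'(\tilde U)(U_k-\tilde U)-\gv_k$, so that
$|\mathbf r|\lessapprox a_*^2\kappa(\tilde r)+f^\sharp$. Since $\eta''\J'$ is symmetric,
\[
n_t+j_x=\eta''(\tilde U)\big(\tilde U_t+\J(\tilde U)_x,\,U_k-\tilde U\big)
+\eta''(\tilde U)(\tilde U_x,\mathbf r).
\]
Thus $|n_t+j_x|\le|\eta''(\tilde U)|\,\Sigma$ for a function $\Sigma$ independent of $\eta$. By
Lemma \ref{lem:comm},
\[
\|\Sigma\|\lessapprox\Big\|{\sum}'l^{-1}\big[a_*\kappa_l(m_l^2+a_*^2)+a_*\hn_l
+(a_*+M_l)(f_l+f^\sharp)\big]\Big\| .
\]
Where $M_l\ge2a_*$, \eqref{eq:elem} gives
$\kappa_l(m_l^2+a_*^2)\lesssim\kappa_lm_l^21_{m_l\ge a_*}+\nn_l$. For $l<L_*$ we use this and
\eqref{eq:visc}. For $l=L_*$ we use the energy bound and $N/L_*\le1/h$. The result is
\begin{equation}\label{eq:Sigma}
\|\Sigma\|\lesssim h^{-O(1)}(1+\cX+a_*\cN),\qquad \|\sigma|\tilde U_x|^2\|\lesssim h^{-O(1)} .
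\end{equation}

\emph{Step 2: the interaction estimate.} For two states define
\[
\ee=\max_{v\text{ between }w,w'}\big\{|v-w|\,\gamma(v-z')+|v-w'|\,\gamma(v-z)\big\}.
\]
For $N^{-C}\le\ell\le N\sqrt h$ put
\[
\mathcal E(\ell,h)=\Big\|\ell^{-2}\int_{|y-x|\le\ell}\ee(\tilde U(x),\tilde U(y))\,
1_{|\tilde w(x)-\tilde w(y)|\ge h/2}\,dy\Big\| .
\]
Take $h'=h/200$ and $b\in2^{\mathbb N}h/100$. Only $O(\log N)$ values of $b$ are relevant. Apply
\eqref{eq:inter} to the pairs $(n,j)$ built from $(\eta^i_\xi,q^i_\xi)$. Multiply by $b$, integrate
in $\xi$ and $t$, sum over $b$, and take $N^{-1}\E$.

By (a), the diagonal term vanishes, and the products of a factor $-$ at $x$ with a factor $+$ at $y$
are supported on $\tilde w(x)+3b\le\xi\le\tilde w(y)-3b$. So the energy bound controls the terms
containing $\Upsilon$ and $\varpi'$. By (b) and the entropy equations,
$b\int|\eta_\xi''|d\xi\lesssim1$. The right side of \eqref{eq:inter} is therefore
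$\lessapprox1+\|\Sigma\|$.

On the left we replace $(n,j)$ by $(\eta,q)(\tilde U)$. Apart from the term $\eta'\mathbf r$ in the
flux, $(n,j)$ has components $\alpha+\mathsf a\alpha_p$ and $\beta+\mathsf a'\beta_p$, with
$|\mathsf a|+|\mathsf a'|\lessapprox a_*$. Also $\Gamma^+=2(\alpha^+\beta^0-\beta^+\alpha^0)$. By
(b) and (c),
\[
b\int\big|n^-(x)\tilde\Gamma^+(y)-\eta^-(x)\Gamma^+(y)\big|d\xi
\lessapprox\big(a_*\ee+bf^\sharp(y)\big)1_{\tilde w(y)-\tilde w(x)\ge6b},
\]
and similarly for the mirror term. On this set $b\lesssim|\int_x^y|\tilde U_x||$. Hence the term
with $f^\sharp$ contributes $h^{-O(1)}$, by \eqref{eq:Sigma}.

Suppose $w'-w\ge h/2$. In the definition of $\ee$ we may restrict $v$ to $[w+h/5,w'-h/5]$, at the
cost of a constant factor. Choose $b$ with $12b\le v-w<24b$. By (a) and (d),
\[
b\int\eta^-_\xi(U)\,\Gamma_\xi^+(U')\,d\xi\gtrsim h^2(v-w)\gamma(v-z').
\]
The mirror term controls the other half of $\ee$. Consequently
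\[
\mathcal E(\ell,h)\lesssim h^{-O(1)}\big[1+\|\Sigma\|+a_*\mathcal E(C\ell,h/100)\big].
\]
The same argument applies with $h/100^j$ in place of $h$, for any fixed $j$. Since
$\mathcal E\le N^C$, finitely many iterations give
\begin{equation}\label{eq:E}
\mathcal E(\ell,h)\lesssim h^{-O(1)}(1+\|\Sigma\|).
\end{equation}

\emph{Step 3: from $\ee$ to $\dd$.} Let $\bar\ee$ be the sum of the integrand of $\mathcal E$ and
its counterpart for $z$. For an interval $I$, let $\mathfrak D(I)$ be the supremum of the mean of
$\bar\ee$ over $J\times J$, among intervals $J\subset I$ of length at least $N^{-C}$. Summing
\eqref{eq:E} over dyadic lengths gives
\begin{equation}\label{eq:D}
\|\ell^{-1}\mathfrak D([x-\ell,x+\ell])\|\lesssim h^{-O(1)}(1+\|\Sigma\|).
\end{equation}

Put $u=(|\tilde s|-1)_+$. If $\tilde s$ has opposite signs at two points, then
$|u-u'|\lesssim\bar\ee$. To see this, omit the tildes. We may suppose $w'-w=\delta\ge h/2$, since
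$u=u'=0$ when $\delta<h/2$. Then $s\le0\le s'$. The numbers $w'-z$ and $z'-w$ are at most $\delta$,
their sum is nonnegative, and their difference is $|s'|-|s|$. Taking $v=z$ or $v=z'$ shows that
$\ee$ is at least $\gamma(0)$ times the larger of them.

Call an interval balanced if $\tilde s<0$ on exactly half of it. On a balanced $J\subset I$, the
mean oscillation of $u$ is $O(\mathfrak D(I))$ by the preceding paragraph. By continuity of
sliding averages, $J$ contains a balanced interval of half its length. After $O(\log N)$ halvings
we reach one on which $u=0$, since $\tilde U$ is $N^C$-Lipschitz. So the mean of $u$ on $J$ is
$\lessapprox\mathfrak D(I)$. By the rising sun lemma, the set where $\tilde s$ has its less
frequent sign in $I$ is covered, up to a null set, by disjoint balanced intervals. Hence
\begin{equation}\label{eq:opp}
|I|^{-2}\iint_{I\times I}\min(u,u')\,1_{\tilde s\tilde s'<0}\lessapprox\mathfrak D(I).
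\end{equation}

Now let $x,y\notin E$ with $\delta(x,y)>h$. Passing from $U$ to $\tilde U$ moves both states by
$o(h)$. Again omit the tildes and suppose $w'-w=\delta$. Up to a constant factor,
$\hat\gamma=\gamma(s_*)$ for some $s_*\in[s'-\delta,s']\cup[s,s+\delta]$. In particular
$h\hat\gamma\lesssim\ee$. If
\[
s_*\in[s'-\tfrac34\delta,s']\cup[s,s+\tfrac34\delta],
\]
then $\dd\lesssim\ee$. This always happens when the interval defining $\hat\gamma$ was enlarged.
Otherwise $s+\frac34\delta<s_*<s'-\frac34\delta$. We may assume $|s_*|\le\log^2N$, since
$\gamma(s_*)$ is negligible otherwise. Then either $\delta\le\log^3N$, or $ss'<0$ and
$\min(u,u')\ge\delta/2$. In all cases
\[
\dd\lessapprox h^{-1}\bar\ee+\min(u,u')1_{\tilde s\tilde s'<0}.
\]
If $x\in E$, then $\dd\lesssim f^\sharp(x)(|U(x)-U(y)|-a_0)_+$, which contributes $O(1)$ by
\eqref{eq:budget}. The proposition follows from \eqref{eq:Sigma}, \eqref{eq:D} and \eqref{eq:opp},
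with $\ell=l\log^2N$.
\end{proof}

\subsection{Entropy production and the two-block estimate}

The bound on $\cN$ grows with $N$. We now remove this loss. The point is that a sum over $\log N$
scales is compensated by a choice among $\log N$ amplitudes.

\begin{prop}\label{prop:prod}
Let $(\eta,q)$ be a fixed smooth entropy pair with bounded derivatives. There are $n,j$ such that
\[
\sup|n-\eta(U_k)|\to0,\qquad \|j-q(U_k)\|=o(N),\qquad \|n_t+j_x\|\lesssim1 .
\]
These bounds are uniform under translations of the pair in $p$.
\end{prop}

\begin{proof}
In the next formulas all fields are those of $U_l$. We have
$\eta_t+(q-\eta'\gv)_x=\mu_l$, where $\mu_l=-\eta''(U_x,\gv)$. Both $U_l$ and $\J(U_l)-\gv_l$ solve
the heat equation in the variable $l^2$. So $U_{tx}=\partial_{l^2}\gv-\J'U_{xx}$, and a direct
computation gives
\begin{equation}\label{eq:scale}
-\partial_{l^2}\mu_l=\partial_tE+\partial_x(Q+Q^g),
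\end{equation}
where
\begin{gather*}
E=\eta''(U_x,U_x)=c^{-1/2}(\alpha_{pp}w_x^2+\beta_{pp}z_x^2),\\
Q=\eta''(\J'U_x,U_x)=c^{1/2}(\beta_{pp}z_x^2-\alpha_{pp}w_x^2),\qquad
Q^g=\eta''(U_{xx},\gv)-\eta''(U_x,\gv_x).
\end{gather*}

Fix $a\in[Ca_*,A]$. Let $E^a,Q^a$ be obtained by replacing $w_x^2$ with $w_x^2\chi(l|w_x|/a)$, and
similarly for $z_x^2$. We differentiate these two terms along their respective characteristics.
Using \eqref{eq:dirac} and $(\partial_t-c\partial_x)w_x=c_xw_x+(g^p_x+cg^r_x)_x$, we get
\begin{equation}\label{eq:trunc}
|E^a_t+Q^a_x|\lesssim\frac{a^2}{l^2}\big(\kappa(r_l)|U_x|+|\gv_x|\big)
+\frac al\big(|\gv_{xx}|+|U_x||g^r_x|\big).
\end{equation}

For $l=k,2k,\dots,L_*$ let $\chi_l=\chi(CM_l/a)$. If $C$ is large, then $(E^a,Q^a)=(E,Q)$ at all
scales in $[l,2l]$, wherever $\chi_l\ne0$. Writing $\int_{(l)}$ for the integral over this octave
in the variable $l^2$, set
\[
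n=\eta(U_k)-\sum_{l<L_*}\int_{(l)}E^a,\qquad
j=q(U_k)-\eta'(U_k)\gv_k-\sum_{l<L_*}\int_{(l)}(Q^a+\chi_lQ^g).
\]
The first two claims follow from $a\log N\to0$, \eqref{eq:visc} and $\sigma/N\to0$. By
\eqref{eq:scale},
\[
\begin{split}
n_t+j_x={}&(1-\chi_k)\mu_k+\chi_{L_*}\mu_{L_*}+\sum_{l<L_*}(\chi_l-\chi_{2l})\mu_{2l}\\
&-\sum_{l<L_*}\int_{(l)}\big[(1-\chi_l)(E^a_t+Q^a_x)+Q^g\partial_x\chi_l\big].
\end{split}
\]
The first term is $\lesssim k^{-1}M_k(M_k+f_k)1_{M_k\gtrsim a}$, so its norm is $O(1)$. The second
has norm $O(a/h)$. By \eqref{eq:trunc} and Lemma \ref{lem:comm}, the norm of the others is at most
\[
C\sum_l\Big\|\frac al\,1_{M_l\gtrsim a}\big[\kappa_l(m_l^2+a^2)+\hn_l+M_lf_l+f_l\big]\Big\| .
\]
By \eqref{eq:closed} and \eqref{eq:visc}, the terms $\hn_l$ and $M_lf_l$ contribute $o(1)$. For the
term $f_l$, use the maximal bound in \eqref{eq:visc}, and the inequality
$(\sum l^{-1})^2\lesssim\sum l^{-2}$, valid for any set of dyadic scales. With \eqref{eq:elem} we
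obtain
\[
\|n_t+j_x\|\lesssim1+\sum_l\Big\|\frac al\kappa_lm_l^21_{m_l\gtrsim a}
+\frac{\sigma a^2}{l^2}1_{M_l\gtrsim a}\Big\| .
\]
For fixed $l$, the sum of the last norm over dyadic $a\in[Ca_*,A]$ is $\lesssim\cX+1\lesssim1$.
There are $O(\log N)$ scales and $\gtrsim\log N$ values of $a$. So one value of $a$ gives the
claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Fix $b\in(0,1)$ and $h'=b/2$. Apply Proposition \ref{prop:prod} to the pairs of Lemma
\ref{lem:ent}. Use \eqref{eq:inter} with $\ell=C\theta N$, and with a cutoff that is positive on
$N\cI'$ and supported where $\varpi\gtrsim1$. Integrate in $t$ and multiply by $\ell/N^2$. The
diagonal term and the corrections to $(\eta,q)(U_k)$ give $o(1)$. We find that the mean of
$\eta^-_\xi(U_k(x))\Gamma^+_\xi(U_k(x+y))$, over $t$, $x\in N\cI'$ and $|y|\le\theta N$, is at most
$C_b\theta+o(1)$.

Integrate over $\xi$ in a bounded set and use (a), (d) and $\gamma>0$. For every $B$, the
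proportion of pairs with both states bounded by $B$ and $|w-w'|\ge15b$ tends to zero, as
$N\to\infty$ and then $\theta\to0$. The same holds for $z$. Since $b$ is arbitrary and the second
moments are bounded, the theorem holds for $U_k$. By \eqref{eq:budget}, the mean of $|U-U_k|$ tends
to zero.
\end{proof}

By \eqref{eq:one} and Theorem \ref{thm:two}, we may replace $V'(r_i)$ in Section \ref{sec:micro} by
the tension of a smooth average of the stretch over $\theta N$ sites. The sites outside $N\cI'$
contribute $O((1-|\cI'|)^{1/2})$, by the energy bound. The same bound shows that limit paths are
square integrable. Let $N\to\infty$, then $\theta\to0$, then $\cI'\uparrow(0,1)$. Since $\tau$ is
Lipschitz, \eqref{eq:w1}--\eqref{eq:w2} hold $\mathfrak Q$-almost surely.

\section{Clausius Inequality}

We return to macroscopic time and use Jarzynski's identity \cite{Jar}. The measure $\lambda_t^N$ is
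invariant for the generator frozen at time $t$. By the Feynman--Kac formula, for every probability
density $\Xi$ with respect to $\lambda^N_t$,
\[
\E\Big[\frac{\Xi(\uv(t))}{f_0^N(\uv(0))}
\exp\int_0^t\bar\tau'\sum_i\big(r_i-G'(\bar\tau)\big)dt'\Big]\le1 .
\]
The variables $Z_N=N^{-1}\log f_0^N(\uv(0))$ are bounded in $L^1$. Along a further subsequence,
they converge in law to some $Z$, jointly with the paths.

Let $\Xi$ be the density of $\bigotimes_i\lambda_{\tilde p(i/N),\tilde\tau(i/N)}$, with $\tilde p$
and $\tilde\tau$ continuous. Apply Markov's inequality and let $N\to\infty$. Then optimize over a
countable dense family of $(\tilde p,\tilde\tau)$. Almost surely, for all rational $t$,
\begin{equation}\label{eq:Z}
\mathcal F(t)-\bar\tau(t)\mathcal L(t)+\int_0^t\bar\tau'\mathcal L\,dt'+G(\bar\tau(0))\le Z .
\end{equation}
Since $\mathcal L$ is integrable and $F$ grows quadratically, the path is bounded in $L^2$ at
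rational times. It is continuous in $H^{-3}$, so it is bounded and weakly continuous in $L^2$. By
lower semicontinuity, \eqref{eq:Z} holds for all $t$.

For local equilibrium data, the law of large numbers identifies the initial profile and gives
$Z=\mathcal F(0)-\bar\tau(0)\mathcal L(0)+G(\bar\tau(0))$. Then \eqref{eq:Z} is
\eqref{eq:clausius}. This completes the proof of Theorem \ref{thm:main}.\qed

\begin{oss}
The growth of $\sigma$ is used in an essential way. It makes $a_0$ a negative power of $N$. This
keeps the number of steps in Proposition \ref{prop:small} bounded, and provides the $\log N$
amplitudes in Proposition \ref{prop:prod}. The argument does not cover bounded $\sigma$.
\end{oss}

\appendix
\section{Appendix}

\subsection{Microscopic estimates}\label{app:micro}

In microscopic time, \eqref{eq:apriori} reads $\sigma\int_0^{NT}\cD\,dt\le CN$.

Let $\Lambda$ be an interval of sites. Condition on the variables outside $\Lambda$, and on some
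linear forms that include $\sum_\Lambda\uv_i$. The conditional Gibbs measure is uniformly
log-concave. By the Bakry--\'Emery and Talagrand inequalities \cite{OV}, the squared quadratic
Wasserstein distance to it is at most a constant times the Fisher information. With the discrete
Poincar\'e inequality, the distance $\mathcal W$ between the two conditional laws satisfies
\begin{equation}\label{eq:W2}
\E\mathcal W^2\le C|\Lambda|^2\cD_\Lambda .
\end{equation}
If we condition only on the sum, the Gibbs measure is exchangeable. Gaussian concentration then
gives, for $\sum_\Lambda b_i=0$ and $|b|^2=\sum b_i^2$, up to a negligible term,
\begin{equation}\label{eq:conc}
\E\Big(\Big|\sum_\Lambda b_i\uv_i\Big|-|b|\log N\Big)_+^2\lesssim|b|^2|\Lambda|^2\cD_\Lambda .
\end{equation}

Cover a macroscopic neighbourhood of $N\cI$, away from the boundary, by blocks of
$n=\lfloor\sqrt k\rfloor$ sites. Let $\Pi$ be the orthogonal projection onto sequences that are
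polynomials of degree less than $m$ on each block and vanish elsewhere. It is bounded on
$\ell^\infty$. Put
\[
v=(v^r,v^p)=\Pi\uv,\qquad \hat\uv(x)=\sum_i\iota_k(x-i)v_i .
\]
Near $N\cI$, the projection changes $\iota_k(x-\cdot)$ by $O(k^{-m/2})$. We fix $m$ so large that
all resulting errors are $O(N^{-10})$ in mean square. Let $\E_\lambda$ denote the Gibbs
expectation.

\begin{lem}[Equivalence of ensembles]\label{lem:ens}
Suppose that $|v^r_i-r_0|\le\epsilon$ on a block. On this block,
\[
\big|\E_\lambda[V'(r_i)|v]-\tau(r_0)-\tau'(r_0)(v_i^r-r_0)\big|\lesssim\epsilon+1/n .
\]
If $\epsilon=o(1)$, the left side is $\lessapprox\kappa(r_0)(\epsilon^2+1/n)$.
\end{lem}

\begin{proof}
By strict convexity there is a polynomial sequence $\mathsf t$ with $\Pi G'(\mathsf t)=v^r$. Since
$G''\asymp1$, and normalized norms on polynomials are equivalent,
$|\mathsf t_i-\tau(r_0)|\lesssim\epsilon$. Expanding $G'$ at $\tau(r_0)$ and applying $\Pi$ proves
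both bounds with $\mathsf t_i$ in place of the conditional expectation.

Let $\varrho$ be the density of $\Pi r-v^r$ under the product measure with tensions $\mathsf t_i$.
Integration by parts gives $\E_\lambda[V'|v]=\mathsf t-\nabla\log\varrho(0)$. The gradient is a
polynomial sequence, so its entries are at most $Cn^{-1/2}$ times its length. The density
$\varrho$ is log-concave and centred, with bounded covariance, so $\varrho(0)\gtrsim1$. Also
$|\nabla\varrho(0)|\lesssim\int|\xi||\operatorname{Im}\hat\varrho(\xi)|d\xi$.

For one site with tension $\mathsf t$ we have
$u\,\E\cos(ur+\theta)=\E[(V'-\mathsf t)\sin(ur+\theta)]$. By Cauchy--Schwarz, its characteristic
function is bounded by $(1+u^2/c_2)^{-1/2}$. A positive proportion of the entries of $\xi$ have
size $\asymp n^{-1/2}|\xi|$. Hence $|\hat\varrho(\xi)|\le(1+|\xi|^2/Cn)^{-n/C}$, and
$|\xi|>\log N$ is negligible. For $|\xi|\le\log N$, the cumulant expansion gives, for every $J$,
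\[
|\operatorname{Im}\log\hat\varrho(\xi)|\le C_J\,n^{-1/2}|\xi|^3
\max_{i,\ 3\le j\le J}|G^{(j)}(\mathsf t_i)|+C_J\,n\,(n^{-1/2}\log N)^{J+1}.
\]
For $j\ge3$, $G^{(j)}$ is a polynomial in $1/\tau'$ and $\kappa,\kappa',\dots$, and each monomial
contains $\kappa$ or one of its derivatives. So the maximum is bounded, and it is
$\lessapprox\kappa(r_0)$ when $\epsilon=o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:meso}]
\emph{Currents.} Write $\xi_i=D_i\log f^N_t$ and $\tilde\xi_i=\tilde D_i\log f_t^N$. For a test
function $\Psi$ of the bulk variables,
\begin{equation}\label{eq:cont}
\frac d{dt}\E\Psi=-\E\sum_i(J_i^r\tilde D_i\Psi+J^p_iD_i\Psi),\qquad
J^r_i=p_i+\sigma\tilde\xi_i,\quad J_i^p=V'(r_{i+1})+\sigma\xi_i .
\end{equation}
We first remove the lattice dispersion. Choose finitely many numbers $c_j=c_{1-j}$ such that
$(1-e^{-y})\sum c_je^{jy}=y+O(y^m)$. With $\nabla$ the forward difference, there are $b_j$ such that
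\[
\sum_jc_jp_{i+j}-p_i=\sum_jb_j\nabla p_{i+j},\qquad
\sum_jc_jV'(r_{i+j})-V'(r_{i+1})=-\sum_jb_j\nabla V'(r_{i-j}).
\]
Integration by parts gives
\[
\E\big[\nabla p_{i+j}\,\tilde D_i\Psi-\nabla V'(r_i)\,D_{i+j}\Psi\big]
=\E\big[\xi_{i+j}\tilde D_i\Psi-\tilde\xi_iD_{i+j}\Psi\big],
\]
because the second derivatives of $\Psi$ cancel. So \eqref{eq:cont} also holds with
\[
J_i=\sum_jc_j\big(p_{i+j},V'(r_{i+j})\big)+\zeta_i,\qquad \E\sum_i|\zeta_i|^2\lesssim\sigma^2\cD .
\]

\emph{Paths.} The law of $v$ thus solves a continuity equation with the square integrable velocity
$\Pi\,\E[(J_i-J_{i-1})_i\,|\,v]$. By the superposition principle \cite[Theorem 8.2.1]{AGS}, a weakly
continuous solution of such an equation is the family of marginals of a random absolutely
continuous integral curve. Let $U$ be the field $\hat\uv$ along this curve. Summing by parts, near
$N\cI$ we obtain $U_t+\J(U)_x=\partial_x\gv$. Up to an error $O(N^{-5})$ in mean square, $\gv$ is
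the sum of three terms:
\begin{itemize}
\item a local average of $\E[\zeta_i|v]$;
\item in the second component, a local average of $\E[V'(r_i)|v]-\E_\lambda[V'(r_i)|v]$;
\item in the second component,
$\sum_i\iota_k(x-i)\{\E_\lambda[V'(r_i)|v]-\tau(\hat r)-\tau'(\hat r)(v^r_i-\hat r)\}$.
\end{itemize}
The squared $L^2(dx)$ norms of the first two have means $O(\sigma^2\cD)$ and $O(n^2\cD)$, the latter
by \eqref{eq:W2}. We put them in $\fv$.

For the third, let $\epsilon(x)=\max_{|i-x|\le2k}|v_i^r-\hat r(x)|$ and
$\epsilon_0=Cn^{-1/2}\log N$. If $\epsilon\le2\epsilon_0$, Lemma \ref{lem:ens} bounds it by
$N^{o(1)}\kappa(\hat r)/n\le a_0^2\kappa(\hat r)$, up to a negligible term. This defines $g$.
Otherwise it is $\lesssim(\epsilon-\epsilon_0)_+$. By \eqref{eq:conc},
\[
\E\int(\epsilon-\epsilon_0)_+^2dx\lesssim k^4\cD\le\sigma^2\cD,
\]
so this part also belongs to $\fv$. Away from $N\cI$, we define $\fv$ by integrating
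\eqref{eq:meso} in $x$. The polynomial bounds follow from the square integrability of the velocity.

\emph{Increments.} Write $\hat\uv(x+y)-\hat\uv(x)$ as a telescopic sum. Its terms are the details
$(\iota_l-\iota_{2l})*\uv$ at the two points, for dyadic $k\le l\lesssim|y|+k$, and one difference
of averages at the last scale. Up to the errors already discarded, each term is a form as in
\eqref{eq:conc}, with $|b|^2\lesssim1/l$ and $|\Lambda|\lesssim l$. After integration in $x$, its
excess over $|b|\log N$ has second moment $O(l^2\cD)$. The thresholds add up to
$O(k^{-1/2}\log N)\le a_0$. Minkowski's inequality gives \eqref{eq:budget}.

\emph{One block.} By \eqref{eq:W2} and the Poincar\'e inequality on each block, the space-time mean
of
\[
\Big|\sum_i\iota_k(x-i)\big(V'(r_i)-\E_\lambda[V'(r_i)|v]\big)\Big|
\]
is $O(n^{-1/2}+n/\sqrt{N\sigma})$. Together with the bound on the third term above, this gives
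\eqref{eq:one}.
\end{proof}

\subsection{Half-plane entropies}\label{app:ent}

In the variables $(w,s)$, the system \eqref{eq:dirac} reads $\partial_s\alpha=\gamma\beta$,
$(\partial_s+\partial_w)\beta=\gamma\alpha$, and $\partial_w$ is the derivative in $p$. Fix
$\mathsf c>0$ with $\gamma\le Ce^{-2\mathsf c|s|}$.

Let $T\ge0$ be bounded and nondecreasing. The solution with data $(T(w),0)$ at $s=-\infty$ is
\[
\alpha\ (\text{resp. }\beta)=\sum_{n\text{ even (resp. odd)}}\ \int_{s>s_1>\dots>s_n}
T(w-t_n)\prod_{i=1}^n\gamma(s_i)\,ds_i .
\]
Here $t_n=(s_1-s_2)+\dots+(s_{n-1}-s_n)$ for even $n$, and
$t_n=(s-s_1)+\dots+(s_{n-1}-s_n)$ for odd $n$. Thus $\alpha-T$ and $\beta$ are nonnegative,
nondecreasing in $w$, and at most $CT(w)$. From
$\partial_s(\alpha-\beta)\ge-\gamma(\alpha-\beta)$ we get $\alpha-\beta\gtrsim T$. Also
\begin{equation}\label{eq:beta}
\beta(w,w-z)=\int_{-\infty}^w\gamma(v-z)\,\alpha(v,v-z)\,dv .
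\end{equation}

For $\xi_0\le\xi_1$, let $(\alpha^0,\beta^0)$ and $(\alpha^1,\beta^1)$ be the solutions with data
\[
T_0=1_{w\ge\xi_0},\qquad T_1=1_{w\ge\xi_1}\exp\big(B(1-e^{-\mathsf c(w-\xi_1)})\big).
\]

\begin{lem}\label{lem:sign}
If $B$ is a sufficiently large constant, then
\[
\alpha^1\beta^0-\beta^1\alpha^0\ge1_{w\ge\xi_1}\int_{\xi_0}^{\xi_1}\gamma(v-z)\,dv .
\]
\end{lem}

\begin{proof}
For even $n$ we have $t_n\le\sum|s_i|$. The series and \eqref{eq:beta} therefore give, for
$w>\xi_0$,
\begin{equation}\label{eq:decay}
\partial_w\alpha^0\le Ce^{-\mathsf c(w-\xi_0)},\qquad \partial_w\beta^0\le Ce^{-\mathsf c|z-\xi_0|}.
\end{equation}
Fix $w\ge\xi_1$ and $z$. For a component $\zeta$, write $\zeta(v)=\zeta(v,v-z)$ and
$[\zeta]=\zeta(w,v-z)-\zeta(v,v-z)\ge0$. Differentiate $\alpha^1(w,v-z)\beta^0(v,v-z)$ in $v$, and
subtract the same expression with $0$ and $1$ exchanged. This gives
\[
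\alpha^1\beta^0-\beta^1\alpha^0=\int_{\xi_0}^w\gamma(v-z)\sum_{\zeta\in\{\alpha,\beta\}}
\big([\zeta^1]\zeta^0(v)-\zeta^1(v)[\zeta^0]\big)dv .
\]
For $v<\xi_1$ the sum is at least $1$. It remains to show that the integral over $[\xi_1,w]$ is
nonnegative. Put
\[
\mathsf I=\int_{\xi_1}^w\gamma(v-z)\,T_1(v)\,e^{-\mathsf c(v-\xi_1)}\min(1,w-v)\,dv .
\]
Since $[\alpha^1]\ge T_1(w)-T_1(v)$, the positive terms give at least $B\,\mathsf I/C$. By
\eqref{eq:decay}, the term $\alpha^1[\alpha^0]$ gives at most $C\mathsf I$, and
$[\beta^0]\le C\min(1,w-v)e^{-\mathsf c(z-\xi_0)_+}$. In the term $\beta^1[\beta^0]$, insert
\eqref{eq:beta} for $\beta^1(v)$, with integration variable $v'\le v$, and exchange the integrals.
Since
\[
e^{-\mathsf c(z-\xi_0)_+}\int_{v'}^\infty\gamma(v-z)\,dv\le Ce^{-\mathsf c(v'-\xi_1)},
\]
this term also gives at most $C\mathsf I$. None of these constants depends on $B$.
\end{proof}

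\begin{proof}[Proof of Lemma \ref{lem:ent}]
Apply the same construction to $\gamma(-s)$, and make the reflection
$(w,z,\alpha,\beta)\mapsto(-w,-z,\alpha,-\beta)$. This gives entropies supported in lower
half-planes. They are positive there because $\alpha-\beta\gtrsim T$.

Let $\eta^0$ be the sum of the upper and lower entropies with data $T_0$, averaged over
$\xi_0\in[-b,b]$. Let $\eta^+$ be the upper entropy with data $T_1$, averaged over
$\xi_1\in[4b,6b]$, and let $\eta^-$ be its mirror image. Convolve all three in $p$ with a smooth
probability density on $[-h',h']$.

Property (a) is now clear. Property (b) holds because the components are differences of bounded
monotone functions of $p$, convolved with a uniform density of width $2b$. For $w\ge3b$ the lower
part of $\eta^0$ vanishes. So (c) follows from \eqref{eq:beta}, and $\Gamma^+\ge0$ from Lemma
\ref{lem:sign}.

For (d), take $v-\xi\in[4b,9b/2]$. After translation by $\xi$, the level $\xi_0$ is always at most
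$v-h'$. The level $\xi_1$ lies in $[v,v+3h']$ with probability $\gtrsim h'/b$. Apply Lemma
\ref{lem:sign} and integrate in $\xi$.
\end{proof}

\subsection{Properties of the tension}\label{app:tau}

\begin{proof}[Proof of Proposition \ref{prop:tau}]
Expectations here are taken under $\lambda_{0,\mathsf t}$, and $\bar r=G'(\mathsf t)$. The
Brascamp--Lieb and Cram\'er--Rao inequalities give $c_2^{-1}\le G''\le c_1^{-1}$. The variable
$r-\bar r$ is uniformly sub-Gaussian, so each higher cumulant is bounded. Note that
$\kappa(\bar r)=-G'''/(G'')^3$.

Integration by parts gives $\operatorname{Cov}(V',(r-\bar r)^2)=0$. Hence
\[
V''_\pm G'''=-\operatorname{Cov}\big(V'-V''_\pm r,(r-\bar r)^2\big).
\]
By the Poincar\'e inequality, this is at most $C(\E|V''-V''_\pm|^2)^{1/2}$ in absolute value. The
last quantity decays exponentially as $\bar r\to\pm\infty$.

Suppose now that $V'''\ge0$ is not identically zero. Let $K$ be the Stein kernel, defined by
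$\operatorname{Cov}(r,\phi)=\E[K\phi']$. It solves $K'-(V'-\mathsf t)K=\bar r-r$. With
$\mathcal A=\partial_r^2-(V'-\mathsf t)\partial_r$, two differentiations give
\[
(V''-\mathcal A)K=1,\qquad(2V''-\mathcal A)K'=-V'''K .
\]
By the maximum principle, $K\asymp1$ and $K_2:=(2V''-\mathcal A)^{-1}K\asymp1$. Therefore
\[
G'''=2\operatorname{Cov}(r,K)=2\E[KK']=-2\E[V'''KK_2],
\]
and $\kappa(\bar r)\asymp\E V'''>0$.

The quantity $\E V'''$ is bounded uniformly in $\mathsf t$, since $V'''$ is integrable. Changing
$\mathsf t$ by a bounded amount $u$ multiplies the density by at most $e^{u(r-\bar r)}$. H\"older's
inequality gives $\E[V'''e^{u(r-\bar r)}]\le C_\theta(\E V''')^{1-\theta}$, which proves
\eqref{eq:H}.
\end{proof}

\end{document}
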